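\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\prop}{\mathsf{Prop}}
\newcommand{\type}{\mathsf{Type}}
\newcommand{\Eq}{\mathsf{Eq\_rec}}
\newcommand{\wf}{\vdash\mathrm{wf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{=_{\beta\varepsilon}}
\newcommand{\sub}[2]{[#1\backslash #2]}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\one}{\mathbb{I}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rul}[3]{\text{\sc(#1)}\ \dfrac{#2}{#3}}
\newcommand{\case}[1]{\smallskip\noindent\textsc{#1.}}

\title{On the soundness of a proof-irrelevant type theory}
\author{Claude}
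\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the set-theoretic interpretation of Werner's
proof-irrelevant type theory is sound. We keep the untyped conversion,
the cumulative universes, the $\Sigma$-types, the computational
elimination of equality, and the interpretation itself. We observe that,
once proofs and universe levels are forgotten, all that the
interpretation needs to know about typing is given by a partial function
defined by structural recursion. Subject reduction for the theory,
principal types and the commutation of erasure with $\beta$-reduction
are then no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A set-theoretic model is the most direct reason to trust a type
theory and the axioms one adds to it. Types are read as sets, terms as
their elements, and the rules are checked one at a time. For the theory
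of Werner~\cite{W}, whose conversion ignores proofs, this is the
soundness theorem which closes that paper: if $\Gamma\vdash t:T$, then
$t$ and $T$ have values, and the first belongs to the second. The hard
rule is conversion, for three reasons.
\begin{enumerate}
\item Conversion is untyped. A chain of equations between two types may
  pass through terms that have no value.
\item A product is read as an intersection when it can be \emph{derived}
  to be a proposition, and as a function space otherwise. To follow a
  value along a reduction one thus has to follow a typing.
\item Conversion rewrites proofs to a constant $\eps$ which has no type.
  So reduction does not even stay among the typable terms.
\end{enumerate}

\noindent The argument of~\cite{W} rests on the metatheory of the typing
judgement: confluence for a restricted reduction on raw terms, lemmas
commuting $\eps$-steps with $\beta$-steps, a stripping lemma, subject
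reduction, and a lemma relating tags to sorts. Its semantic lemmas come
on top of these.

Our starting point is that the interpretation asks only one question of
the typing judgement, namely whether a product is a proposition. The
answer does not depend on proofs or on universe levels. When we forget
both, what remains of typing is a partial function $\tau$, given by the
ten lines of figure~\ref{fig:tau}. Being a function, it needs no
stripping lemma and no uniqueness lemma. Having no levels, it needs no
subtyping and no principal types. Since it is defined on erased terms,
point~(3) disappears. Finally, it follows the same recursion as the
interpretation, so one substitution lemma and one reduction lemma serve
for both. Together with Church--Rosser for erased terms, they give
soundness by a single induction over derivations.

The proof is self-contained. It includes the case of subtyping, which is
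not spelled out in~\cite{W}. Weakening and substitution for derivations
are used once, to see that the $T$ in $\Gamma\vdash t:T$ is itself
typable.

\medskip
\noindent\textbf{Related work}\quad
The theory, the model, and the idea of following a partial interpretation
along reductions come from~\cite{W} and from Miquel and Werner~\cite{MW}.
Partial interpretations of raw syntax go back to Streicher~\cite{Str}.
Sato and Garrigue~\cite{SG} treat a related system with untyped
conversion; they recognize propositions by derivability, and rely on
uniqueness of types and on stability lemmas for that test. Lee and
Werner~\cite{LW} avoid points (1) and (2) by changing to judgemental
equality and to Aczel's encoding of functions. Coming back from
judgemental to untyped conversion is a substantial theorem already for
pure type systems~\cite{SH}. The recent domain-theoretic method
of~\cite{CC}, which also forgets universe levels, concerns judgemental
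equality as well. Normal forms cannot be used here, since Abel and
Coquand~\cite{AC} refuted the normalization conjecture of~\cite{W}.

Our tools are old. Typing as a function comes from de Bruijn's
Automath~\cite{dB}. Confluence is proved by Takahashi's
method~\cite{Tak}, with the non-linear equation made conditional as in
the work of Klop and de Vrijer~\cite{KV} and as in~\cite{W}. Our
contribution is to apply such a function to erased, level-free types, and
to let it replace the metatheory of the typing judgement.

\section{The Theory}

\noindent We recall the system interpreted in~\cite{W}. It is a tagged
version of Luo's ECC~\cite{Luo}, without the inclusion of $\prop$ in
$\type$, and with an eliminator for equality. The data types discussed
informally in~\cite{W} receive no interpretation there, and we leave
them out.

\subsection{The $\lambda$-terms}
The sorts are $k::=\prop\mid\type(i)$, the tags are $s,r::={*}\mid\diamond$,
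and the raw terms are
\[
t::=k\mid x_s\mid\lambda x_s{:}t.t\mid t\,t\mid\Pi x_s{:}t.t\mid
\Sigma^s x_r{:}t.t\mid\pair tt_{\Sigma^s x_r:t.t}\mid\pi_1t\mid
\pi_2^st\mid\Eq_i\mid\eps .
\]
We omit tags and annotations that play no role. Bound variables, and
variables added to a context, are always chosen fresh. The terms of tag
$*$, also called \emph{proofs}, are those generated by
\[
p::=\eps\mid x_*\mid\pi_2^*t\mid\lambda x{:}A.p\mid p\,t .
\]
All other terms have tag $\diamond$. Substituting for a variable a term
of the same tag does not change the tag of any term.

Leibniz equality $a=_Ab$ is $\Pi Q{:}A\to\prop.\,\Pi h_*{:}Q\,a.\,Q\,b$,
and the type of $\Eq_i$ is
\[
E_i\equiv\Pi A{:}\type(i).\,\Pi P{:}A\to\type(i).\,\Pi a,b{:}A.\,
\Pi p{:}P\,a.\,\Pi e_*{:}(a=_Ab).\,P\,b .
\]
In these two terms the binders not marked $*$ have tag $\diamond$.

\subsection{Relaxed conversion}
Conversion $\conv$ is the least congruence containing the equations
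\begin{gather*}
x_*=\eps\qquad \pi_2^*t=\eps\qquad \lambda x{:}A.\eps=\eps\qquad
\eps\,t=\eps\qquad \Eq\,A\,P\,a\,a\,p\,e=p\\
(\lambda x_s{:}A.t)\,u=t\sub xu\quad\text{if $u$ has tag $s$}\\
\pi_1\pair ab=a\quad\text{if $a$ has tag $\diamond$}\qquad\qquad
\pi_2^s\pair ab=b\quad\text{if $b$ has tag $s$.}
\end{gather*}
In~\cite{W} these are oriented, and the rule for $\Eq$ tests whether its
third and fourth arguments are convertible; this generates the same
congruence. Subtyping $\le$ is the least transitive relation which
contains $\conv$, satisfies $\type(i)\le\type(i+1)$, and is such that
$B\le B'$ implies $\Pi x{:}A.B\le\Pi x{:}A.B'$.

\subsection{Typing rules}
The rules are those of figure~\ref{fig:rules}. There $\max$ refers to the
order $\prop<\type(0)<\type(1)<\cdots$, and we put $k\cdot\prop=\prop$
and $k\cdot\type(i)=\max(k,\type(i))$.\footnote{The rules for sums and
pairs are misprinted in the figure of~\cite{W}. For instance it puts
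$\Sigma^*X{:}\prop.X$ in $\prop$, which the model refutes. We give these
rules as they are read in the inversion lemma of that paper.}

\begin{figure}[ht]
\begin{gather*}
\text{\sc(Base)}\ []\wf\qquad
\rul{Cont}{\Gamma\vdash A:\type(i)}{\Gamma(x_\diamond:A)\wf}\qquad
\rul{Cont*}{\Gamma\vdash A:\prop}{\Gamma(x_*:A)\wf}\\[4pt]
\rul{Prop}{\Gamma\wf}{\Gamma\vdash\prop:\type(i)}\qquad
\rul{Type}{\Gamma\wf\quad i<j}{\Gamma\vdash\type(i):\type(j)}\\[4pt]
\rul{Var}{\Gamma\wf\quad(x:A)\in\Gamma}{\Gamma\vdash x:A}\qquad
\rul{Eq}{\Gamma\wf}{\Gamma\vdash\Eq_i:E_i}\\[4pt]
\rul{Conv}{\Gamma\vdash t:A\quad\Gamma\vdash B:k\quad A\le B}
  {\Gamma\vdash t:B}\qquad
\rul{Prod}{\Gamma\vdash A:k\quad\Gamma(x:A)\vdash B:k'}
  {\Gamma\vdash\Pi x{:}A.B:k\cdot k'}\\[4pt]
\rul{Lam}{\Gamma(x:A)\vdash t:B}
  {\Gamma\vdash\lambda x{:}A.t:\Pi x{:}A.B}\qquad
\rul{App}{\Gamma\vdash t:\Pi x_r{:}A.B\quad\Gamma\vdash u:A}
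  {\Gamma\vdash t\,u:B\sub xu}\ \text{if $u$ has tag $r$}\\[4pt]
\rul{Sig}{\Gamma\vdash A:\type(i)\quad\Gamma(x_\diamond:A)\vdash B:k}
  {\Gamma\vdash\Sigma^sx_\diamond{:}A.B:\max(\type(i),k)}\
  \text{where $s=*$ iff $k=\prop$}\\[4pt]
\rul{Pair}{\Gamma\vdash a:A\quad\Gamma\vdash b:B\sub xa\quad
  \Gamma\vdash\Sigma^sx{:}A.B:\type(i)}
  {\Gamma\vdash\pair ab_{\Sigma^sx:A.B}:\Sigma^sx{:}A.B}\\[4pt]
\rul{Proj1}{\Gamma\vdash t:\Sigma^sx{:}A.B}{\Gamma\vdash\pi_1t:A}\qquad
\rul{Proj2}{\Gamma\vdash t:\Sigma^sx{:}A.B}
  {\Gamma\vdash\pi_2^st:B\sub x{\pi_1t}}
\end{gather*}
\caption{The typing rules}\label{fig:rules}
\end{figure}

\section{Basic metatheory}

\noindent We get rid of proofs first, and with them of the side
conditions on reduction.

\begin{defi}[Erasure]
A \emph{skeleton} is a raw term with no subterm $x_*$ or $\pi_2^*t$
(binders may still have tag $*$). The \emph{erasure} $t^\circ$ is the
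skeleton obtained from $t$ by replacing every maximal proof subterm by
$\eps$. We write $\approx$ for the least congruence on skeletons such
that
\begin{gather*}
(\lambda x{:}A.t)\,u\approx t\sub xu\qquad
\pi_1\pair ab\approx a\qquad \pi_2\pair ab\approx b\\
\Eq\,A\,P\,a\,a\,p\,e\approx p\qquad
\lambda x{:}A.\eps\approx\eps\qquad \eps\,u\approx\eps .
\end{gather*}
\end{defi}

\begin{lem}[Erasure]\label{erase}
If $u$ has the tag of $x$, then
$(t\sub xu)^\circ=t^\circ\sub x{u^\circ}$. If $t\conv t'$, then
$t^\circ\approx t'^\circ$.
\end{lem}
\begin{proof}
The first claim is an induction on $t$, since the substitution preserves
tags. For every term former $c$ other than $\pi_2^*$ we have
$c(t_1,\dots,t_n)^\circ\approx c(t_1^\circ,\dots,t_n^\circ)$: the two
sides are identical, or one of the last two equations applies. As
$\pi_2^*t$ always erases to $\eps$, the relation
$t^\circ\approx t'^\circ$ is thus a congruence. It contains $\conv$,
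because each equation defining $\conv$ erases either to $\eps=\eps$ or to
an equation defining $\approx$.
\end{proof}

The reduction $\rhd$ on skeletons applies the six equations from left to
right in any context, the fourth being taken in the form
\[
\Eq\,A\,P\,a\,b\,p\,e\rhd p\quad\text{if }a\approx b .
\]
The equivalence generated by $\rhd$ is $\approx$.

\begin{lem}[Church--Rosser]\label{CR}
If $t\approx t'$, then $t$ and $t'$ have a common reduct.
\end{lem}
\begin{proof}
Let $\Rightarrow$ be the least relation which is compatible with all term
formers (hence reflexive) and such that, when each primed term is a
$\Rightarrow$-reduct of the unprimed one,
\begin{gather*}
(\lambda x{:}A.b)\,u\Rightarrow b'\sub x{u'}\qquad
\pi_1\pair ab\Rightarrow a'\qquad \pi_2\pair ab\Rightarrow b'\\
\Eq\,A\,P\,a\,b\,p\,e\Rightarrow p'\ \text{ if }a\approx b\qquad
\lambda x{:}A.\eps\Rightarrow\eps\qquad \eps\,u\Rightarrow\eps .
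\end{gather*}
It lies between $\rhd$ and $\rhd^*$. Since $\approx$ is stable under
substitution, an induction on $t\Rightarrow t'$ shows that
$u\Rightarrow u'$ implies $t\sub xu\Rightarrow t'\sub x{u'}$.

A term is a redex in at most one way. If $t$ is a redex, let $t^\bullet$
be the corresponding right-hand side above, with $\bullet$ in place of
the primes. Otherwise obtain $t^\bullet$ by applying $\bullet$ to the
immediate subterms. We show by induction on $t$ that $t\Rightarrow t'$
implies $t'\Rightarrow t^\bullet$.

If $t$ is not a redex, this follows by compatibility. If $t$ is a redex
and the step contracts it, we use the induction hypothesis and, for
$\beta$, the substitution property. If the step does not contract it,
then $t'$ is a redex of the same kind whose components are
$\Rightarrow$-reducts of those of $t$; the condition $a\approx b$
survives because ${\Rightarrow}\subseteq{\approx}$. By the induction
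hypothesis, contracting $t'$ gives $t'\Rightarrow t^\bullet$. There is
one exception, the step $(\lambda x{:}A.\eps)\,u\Rightarrow\eps\,u'$, and
there $\eps\,u'\Rightarrow\eps=t^\bullet$.

So $\Rightarrow$ has the diamond property, and $\rhd$ is confluent.
\end{proof}

We now forget levels. We write $\type$ for $\type(0)$, and $A\sim B$ when
the skeletons $A$ and $B$ become $\approx$-equivalent after every
$\type(i)$ is replaced by $\type$. This replacement commutes with
substitution and preserves the six equations. Hence $\sim$ is a
congruence which contains $\approx$ and is stable under substitution.
Sorts, products and sums are never redexes, so lemma~\ref{CR} gives the
following.

\begin{cor}[Injectivity]\label{inj}
We have $\prop\not\sim\type$. If two products, or two sums, are related
by $\sim$, then they carry the same tags and their components are related
by $\sim$.
\end{cor}

We write $C\sqsubseteq D$ if $C=D$, or if $C=\Pi\Delta.\type(i)$ and
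$D=\Pi\Delta.\type(j)$ with $i\le j$, where $\Pi\Delta$ is one and the
same, possibly empty, string of products.

\begin{lem}[Subtyping]\label{subty}
If $A\le B$, there are $C\sqsubseteq D$ with $A^\circ\rhd^*C$ and
$B^\circ\rhd^*D$.
\end{lem}
\begin{proof}
This holds for $\type(i)\le\type(i+1)$, it holds for convertible terms by
lemmas~\ref{erase} and~\ref{CR}, and it is preserved by prefixing a
product. For transitivity, note that when $C\sqsubseteq D$, a reduction
of either term can be copied in the other so as to preserve
$\sqsubseteq$: if $C\ne D$ it takes place in $\Delta$. Given $A\le B\le B'$,
join the two reducts of $B^\circ$ by lemma~\ref{CR}, copy the two joining
reductions, and use the transitivity of $\sqsubseteq$.
\end{proof}

The last lemma is all we need about derivations. It does not depend on
confluence, and it will not be used before theorem~\ref{sound}.

\begin{lem}[Typability]\label{typable}
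Let $\Gamma\vdash t:T$.
\begin{enumerate}
\item The immediate subterms of $t$ are typable in $\Gamma$, extended by
  the binder when they lie under one. If $t$ is a product or a sum, then
  it and its two components are typable by sorts.
\item $\Gamma\vdash T:k$ for some sort $k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Skip the final uses of \textsc{Conv} and read the premises of the
preceding rule. For the domain of an abstraction, note that every
derivation in $\Gamma(x:A)$ contains one of $\Gamma(x:A)\wf$, hence one
of $\Gamma\vdash A:k$.

(2) A derivation remains one when a well-typed declaration is inserted in
its contexts. It also remains one when a declared $x_s:A$ is replaced by
a term of tag $s$ and type $A$. In both cases we copy it rule by rule,
using the derivation of that term, weakened, at the uses of \textsc{Var}
for $x$; the side conditions survive because the substitution preserves
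tags, hence $\conv$ and $\le$. Now argue by induction on
$\Gamma\vdash t:T$. For \textsc{Var}, weaken. For \textsc{Lam}, apply
\textsc{Prod}. For \textsc{App} and the projections, apply (1) to the
product or sum, and substitute $u$ or $\pi_1t$ in $B$ where needed. In
the other rules $T$ is a sort, or $E_i$, or is typed by a premise.
\end{proof}

\section{Simple semantics}

\subsection{Notations}
As in~\cite{W}, we work in ZFC with Grothendieck universes
$\U_0\in\U_1\in\cdots$. We put $\one=\{\emptyset\}$; the set
$\{\emptyset,\one\}$ belongs to $\U_0$. Functions are graphs, so $f(\alpha)$
is defined only if $f$ is a function with $\alpha$ in its domain. A
valuation $\I$ maps variables to $\bigcup_i\U_i$.

Figure~\ref{fig:sem} recalls Werner's partial interpretation
$|\Gamma\vdash t|_\I$. We abbreviate it to $|t|$, and we write
$|B|_\alpha$ for $|\Gamma(x:A)\vdash B|_{\I;x\leftarrow\alpha}$. A clause
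gives a value only if everything on its right-hand side is defined. All
values lie in $\bigcup_i\U_i$, as a term mentions finitely many levels
and variables.

\begin{figure}[ht]
\begin{gather*}
|t|=\emptyset\quad\text{if $t$ has tag $*$. In the other cases:}\\
|\prop|=\{\emptyset,\one\}\qquad|\type(i)|=\U_i\qquad|x|=\I(x)\\
|\Pi x{:}A.B|=
\begin{cases}
\one\cap\bigcap_{\alpha\in|A|}|B|_\alpha
  &\text{if }\Gamma\vdash\Pi x{:}A.B:\prop\\
\prod_{\alpha\in|A|}|B|_\alpha&\text{otherwise}
\end{cases}\\
|\lambda x{:}A.t|=(\alpha\in|A|\mapsto|t|_\alpha)\qquad
|t\,u|=|t|(|u|)\\
|\Sigma x{:}A.B|=\textstyle\sum_{\alpha\in|A|}|B|_\alpha\qquad
|\pair ab|=(|a|,|b|)\qquad
|\pi_jt|=\alpha_j\ \text{ if }|t|=(\alpha_1,\alpha_2)\\
|\Eq\,A\,P\,a\,b\,p\,e|=|p|
\end{gather*}
\caption{The interpretation}\label{fig:sem}
\end{figure}

We have made explicit two points left open in~\cite{W}. Intersections are
taken inside $\one$, so that the empty one is $\one$. And to cover $\Eq_i$
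with fewer than six arguments, we give this constant the value
\[
X\in\U_i\mapsto F\in\U_i^X\mapsto\alpha\in X\mapsto\beta\in X\mapsto
\gamma\in F(\alpha)\mapsto\delta\in\{\emptyset\mid\alpha=\beta\}
\mapsto\gamma .
\]
Whenever this function can be applied to six arguments it returns the
fifth, in agreement with the last clause of the figure.

Every valuation belongs to $|[]|$. We say that $|\Gamma(x:A)|$ is defined
if $|\Gamma|$ is, and $|\Gamma\vdash A|_\I$ is defined for all
$\I\in|\Gamma|$. It then consists of the $\I\in|\Gamma|$ such that
$\I(x)\in|\Gamma\vdash A|_\I$.

\subsection{Construction}
We now replace the test $\Gamma\vdash\Pi x{:}A.B:\prop$ by a function on
skeletons. In this paragraph contexts are lists of declarations of
skeletons, with no requirement of well-formedness. Put $\sigma_*=\prop$
and $\sigma_\diamond=\type$.

\begin{defi}[Rough type]
The \emph{rough type} $\tau_\Gamma(t)$ of a skeleton is a class modulo
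$\sim$. It is defined by recursion on $t$ in figure~\ref{fig:tau}, and is
undefined when no line applies; in particular $\eps$ has no rough type.
We write $\tau(t)=A$ when it is defined and contains $A$. Under a binder,
$\tau$ is taken in the extended context. The notation $u:_sA$ means
$u=\eps$ if $s=*$, and $\tau(u)=A$ if $s=\diamond$.
\end{defi}

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
\text{skeleton}&\text{proviso}&\text{rough type}\\\hline
k&&\type\\
x_\diamond&(x:A)\in\Gamma&A\\
\Eq_i&&E_i\\
\Pi x{:}A.B&\tau(A)\text{ defined},\ \ \tau(B)=\sigma_s&\sigma_s\\
\lambda x{:}A.t&\tau(A)\text{ defined},\ \ \tau(t)=B&\Pi x{:}A.B\\
t\,u&\tau(t)=\Pi x_s{:}A.B,\ \ u:_sA&B\sub xu\\
\Sigma^sx_\diamond{:}A.B&\tau(A)=\type,\ \ \tau(B)=\sigma_s&\type\\
\pair ab_{\Sigma^sx_\diamond:A.B}&\tau(a)=A,\ \ b:_sB\sub xa
  &\Sigma^sx_\diamond{:}A.B\\
\pi_1t&\tau(t)=\Sigma^sx_\diamond{:}A.B&A\\
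\pi_2t&\tau(t)=\Sigma^\diamond x_\diamond{:}A.B&B\sub x{\pi_1t}
\end{array}
\]
\caption{Rough types}\label{fig:tau}
\end{figure}

By corollary~\ref{inj}, the result does not depend on the representatives
chosen. Note that $\tau(\type)=\type$. This does no harm, since $\tau$ is
not meant to guarantee that a value exists.

\begin{defi}[Value]
We put $\sem\eps_\I=\emptyset$. Any other skeleton can have a value
$\sem t_\I$ in $\Gamma$ only if it has a rough type. The value is then
computed as in figure~\ref{fig:sem}, with three changes.
\begin{itemize}
\item A product is an intersection if its rough type is $\prop$, and a
  function space if it is $\type$.
\item A sum $\Sigma^*x{:}A.B$ has a value only if all its fibres
  $\sem B_\alpha$ are subsets of $\one$.
\item The last clause is dropped, so that $\Eq_i$ is applied like any
  other function.
\end{itemize}
\end{defi}

By construction, $\tau_\Gamma(t)$ and $\sem t_\I$ depend on $\Gamma$ and
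$\I$ only through the $\sim$-classes of the types of the free variables
of $t$, and the values of these variables. We call this \emph{locality}.
It takes the place of weakening and of conversion in contexts.

\begin{lem}[Substitutivity]\label{subst}
Suppose that $u:_sA$ in $\Gamma$, and that $\tau(t)=T$ in
$\Gamma(x_s:A)\Delta$. Then $\tau(t\sub xu)=T\sub xu$ in
$\Gamma\,\Delta\sub xu$. If moreover $\sem u_\I=\alpha$ and
$\sem t_{\I;x\leftarrow\alpha}$ is defined, then $\sem{t\sub xu}_\I$ is
defined and equal to it.
\end{lem}
\begin{proof}
By induction on $t$. If $t=x$, then $s=\diamond$, and the claim is the
hypothesis on $u$, by locality. Other variables and constants are
immediate. In the remaining lines of figure~\ref{fig:tau}, the induction
hypothesis shows that the proviso still holds after substitution, and the
third column commutes with substitution. In particular a product keeps
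its rough type, which is a sort. So the value is computed by the same
clause as before, from the same sets.
\end{proof}

\begin{lem}[Correctness for reduction]\label{red}
If $t$ has a rough type and $t\rhd t'$, then $t'$ has the same rough
type. If moreover $\sem t_\I$ is defined, then $\sem{t'}_\I$ is defined
and equal to it.
\end{lem}
\begin{proof}
By induction on $t$. Suppose the step takes place in an immediate
subterm. This subterm is not $\eps$, so it either has a rough type or is
the annotation of a pair. By locality, the clauses use an annotation only
through its $\sim$-class, and another subterm only through its
$\sim$-class, its rough type and its values. The class is preserved since
${\rhd}\subseteq{\sim}$, and the rest by the induction hypothesis.

Suppose now that $t$ is the redex. It is not $\lambda x{:}A.\eps$ or
$\eps\,u$, as these have no rough type.
\begin{itemize}
\item Let $t=(\lambda x_s{:}A.b)\,u$. The abstraction has rough type
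  $\Pi x_s{:}A.B$, where $\tau(b)=B$. So $u:_sA$ and $\tau(t)=B\sub xu$.
  If $t$ has a value, then $\alpha=\sem u$ lies in the domain $\sem A$ of
  the function, and $\sem t=\sem b_\alpha$. Lemma~\ref{subst} concludes.
\item Let $t=\pi_j\pair ab_{\Sigma^sx:A.B}$. If $j=1$, then $t$ and $a$
  have rough type $A$. If $j=2$, then $s=\diamond$, and the rough types
  of $t$ and $b$ are $B\sub x{\pi_1\pair ab}\sim B\sub xa$. The value of
  $t$, if any, is that of the selected component.
\item Let $t=\Eq\,A\,P\,a\,b\,p\,e$ with $a\approx b$. Six uses of the
  line for application give $\tau(p)=P\,a$ and $\tau(t)=P\,b$, and
  $P\,a\sim P\,b$. The value of $t$, if any, is $\sem p$.\qedhere
\end{itemize}
\end{proof}

From now on we apply $\tau$, $\sem\cdot$, $\sim$ and $:_s$ to raw terms
and contexts, meaning their erasures. By lemma~\ref{erase},
lemma~\ref{subst} then applies to the substitution of any $u$ for a
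variable of the same tag.

\begin{cor}\label{convsound}
Let $A\le B$, where $A$ and $B$ have rough types in $\Gamma$. Then these
are equal, $A\sim B$, and $\sem A_\I\subseteq\sem B_\I$ whenever both are
defined.
\end{cor}
\begin{proof}
Take $C\sqsubseteq D$ from lemma~\ref{subty}. As $C\sim D$, we have
$A\sim B$. By lemma~\ref{red}, $C$ and $D$ inherit the rough types and
the values of $A$ and $B$. If $C=D$ we are done. Otherwise they are
$\Pi\Delta.\type(i)$ and $\Pi\Delta.\type(j)$. Both have rough type
$\type$, and all the products of the prefix denote function spaces. The
inclusion follows from $\U_i\subseteq\U_j$, since a function space grows
with its fibres.
\end{proof}

\subsection{Soundness}
We write $\I\in\sem\Gamma$ if $\I(x)\in\sem A_\I$ for every
$(x:A)\in\Gamma$. For a term $t$ of tag $s$, we write $\Gamma\models t:T$
if
\begin{itemize}
\item $\tau(T)=\sigma_s$ and $t:_sT$, and
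\item for all $\I\in\sem\Gamma$, the values $\sem t_\I$ and $\sem T_\I$
  are defined and $\sem t_\I\in\sem T_\I$.
\end{itemize}
For a sort $k$, the statement $\Gamma\models A:k$ thus says that $A$ has
tag $\diamond$, that $\tau(A)=k$, and that $\sem A\in\sem k$. A context
is \emph{valid} if for each of its prefixes $\Gamma(x_s:A)$ we have
$\Gamma\models A:k$ for some sort $k\sim\sigma_s$.

\begin{propo}\label{main}
If $\Gamma\wf$, then $\Gamma$ is valid. If $\Gamma\vdash t:T$, then
$\Gamma$ is valid and $\Gamma\models t:T$.
\end{propo}
\begin{proof}
By induction on the derivation. The context rules match the definition of
validity, and in the other rules validity is inherited from a premise. We
use the names of figure~\ref{fig:rules}, and read each premise with
$\models$ in place of $\vdash$. In the claims about values, fix
$\I\in\sem\Gamma$. For $\alpha\in\sem A$, the valuation
$\I;x\leftarrow\alpha$ is then in $\sem{\Gamma(x:A)}$.

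\case{Prop, Type} Every sort has rough type $\type$. We have
$\{\emptyset,\one\}\in\U_i$, and $\U_i\in\U_j$ for $i<j$.

\case{Var} Let $x$ have tag $s$. By validity and locality,
$\tau(A)=\sigma_s$ and $\I(x)\in\sem A$. This suffices if $s=\diamond$.
If $s=*$, then $\sem A\subseteq\one$, so $\I(x)=\emptyset=\sem x$.

\case{Eq} Figure~\ref{fig:tau} gives $\tau(E_i)=\type$, the subterm
$a=_Ab$ having rough type $\prop$. Let $A,P,a,b$ take the values
$X,F,\alpha,\beta$. Then $a=_Ab$ has value $\one$ if every
$Q:X\to\{\emptyset,\one\}$ with $Q(\alpha)=\one$ satisfies
$Q(\beta)=\one$, and $\emptyset$ otherwise. This value is
$\{\emptyset\mid\alpha=\beta\}$. So $\sem{E_i}$ is the iterated function
space over the six domains of $\sem{\Eq_i}$, with last fibre $F(\beta)$.
It contains $\sem{\Eq_i}$, because $F(\alpha)=F(\beta)$ when the sixth
domain is not empty.

\case{Conv} The premises give rough types and values to $A$ and $B$.
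Apply corollary~\ref{convsound}.

\case{Prod, Sig} The premises give the provisos of figure~\ref{fig:tau},
and the resulting rough type is the sort of the conclusion up to $\sim$.
A product in $\prop$ denotes a subset of $\one$, hence an element of
$\sem\prop$. In the other cases the domain and the fibres belong to the
universe named in the conclusion, so the product or sum does too. For
$\Sigma^*$ the fibres are in $\sem\prop$, as required.

\case{Lam} Let $s$ be the tag of $t$, which is also that of the
abstraction. By the validity of $\Gamma(x:A)$, the domain $A$ has a rough
type and a value. The premise gives $\tau(B)=\sigma_s$, and
$\sem t_\alpha\in\sem B_\alpha$ for all $\alpha\in\sem A$. So
$\Pi x{:}A.B$ has rough type $\sigma_s$ and has a value. If $s=\diamond$,
the abstraction has rough type $\Pi x{:}A.B$ and denotes an element of
the function space. If $s=*$, then $\emptyset$ is in every fibre, hence
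in the intersection.

\case{App} Let $s$ be the tag of $t$, which is also that of $t\,u$. The
first premise gives $\tau(\Pi x_r{:}A.B)=\sigma_s$, so
$\tau(B)=\sigma_s$. The second gives $u:_rA$ and
$\alpha=\sem u\in\sem A$. By lemma~\ref{subst}, $B\sub xu$ has rough type
$\sigma_s$ and value $\sem B_\alpha$. If $s=\diamond$, then
$\tau(t\,u)=B\sub xu$ and $\sem t(\alpha)\in\sem B_\alpha$. If $s=*$,
then $\emptyset$ is in the intersection, hence in $\sem B_\alpha$.

\case{Pair} By the third premise, the sum has rough type $\type$ and has
a value; in particular $\tau(A)=\type$ and $\tau(B)=\sigma_s$. By the
first, $a$ must then have tag $\diamond$, with $\tau(a)=A$ and
$\alpha=\sem a\in\sem A$. By lemma~\ref{subst}, $B\sub xa$ has rough type
$\sigma_s$ and value $\sem B_\alpha$. By the second premise, $b$ must
then have tag $s$, with $b:_sB\sub xa$ and $\sem b\in\sem B_\alpha$. So
the sum is the rough type of the pair, and its value contains that of the
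pair.

\case{Proj1, Proj2} The sum has a rough type, which can only be $\type$.
So $t$ has tag $\diamond$, $\tau(t)=\Sigma^sx{:}A.B$, $\tau(A)=\type$ and
$\tau(B)=\sigma_s$. Also $\sem t=(\alpha,\beta)$ with $\alpha\in\sem A$
and $\beta\in\sem B_\alpha$. This settles $\pi_1t$. By
lemma~\ref{subst}, $B\sub x{\pi_1t}$ has rough type $\sigma_s$ and value
$\sem B_\alpha$. If $s=\diamond$, then $\pi_2^st$ has rough type
$B\sub x{\pi_1t}$ and value $\beta$. If $s=*$, its value is $\emptyset$,
and $\beta=\emptyset$ because $\sem B_\alpha\subseteq\one$.
\end{proof}

It remains to see that this is a statement about the original
interpretation.

\begin{thm}[Soundness]\label{sound}
If $\Gamma\wf$, then $|\Gamma|$ is defined. If $\Gamma\vdash t:T$ and
$\I\in|\Gamma|$, then $|\Gamma\vdash t|_\I$ and $|\Gamma\vdash T|_\I$ are
defined, and $|\Gamma\vdash t|_\I\in|\Gamma\vdash T|_\I$.
\end{thm}
\begin{proof}
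We claim that if $u$ is typable in $\Gamma$ and $\sem u_\I$ is defined,
then $|\Gamma\vdash u|_\I$ is defined and equal to it. The proof is by
induction on $u$. If $u$ has tag $*$, both sides are $\emptyset$.
Otherwise $u^\circ$ has the same head symbol as $u$, and the induction
hypothesis applies to the subterms by lemma~\ref{typable}(1). If $u$ is
$\Eq\,A\,P\,a\,b\,p\,e$, both sides are the value of $p$. If $u$ is a
product, then $\Gamma\vdash u:k$ for some sort $k$, and $\tau(u)=k$ for
every such $k$ by proposition~\ref{main}. Since $\prop\not\sim\type$, we
have $\tau(u)=\prop$ exactly when $\Gamma\vdash u:\prop$, and the two
interpretations choose the same clause. In the other cases they have only
one clause, which is the same.

A well-formed context is valid, and each of its types is typable in the
preceding part. By the claim and induction on the length, $|\Gamma|$ is
defined and equal to $\sem\Gamma$. Finally, if $\Gamma\vdash t:T$, then
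$T$ is typable by lemma~\ref{typable}(2). So the claim applies to both
$t$ and $T$, and proposition~\ref{main} concludes.
\end{proof}

\section{Conclusion and further work}

\noindent We have derived soundness from the confluence of erased terms
and from two lemmas about one recursive definition. Neither derivations
nor proof terms are ever reduced.

One may ask whether rough types could be dropped in turn, since values
never look at the condition $a\approx b$ in the rule for $\Eq$. But the
theorem depends on that condition. In the context
$(Y:\prop)(h_*:\prop=_{\type(1)}\type(0))$, the term
\[
C\equiv\Eq_2\ \type(1)\ (\lambda X{:}\type(1).X)\ \prop\ \type(0)\ Y\ h
\]
has type $\type(0)$. Without the condition it would be convertible to
$Y$. Then $\lambda Y.\lambda h.\lambda x_\diamond{:}C.x$ would inhabit
the proposition $\Pi Y.\Pi h.\Pi x_\diamond{:}C.Y$, while denoting a
function with non-empty domain. Soundness thus requires that
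propositions and types be kept apart even in contexts which no valuation
satisfies. This is the work done by $\tau$.

A natural next step is to add inductive types, which calls for new lines
in figure~\ref{fig:tau} and new redexes in lemmas~\ref{CR}
and~\ref{red}. The inclusion of $\prop$ in $\type$ seems to need another
idea, since our argument separates these two sorts throughout.

\end{document}
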